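\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{When Chaos Is Optimal for Auditory and Vestibular Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent\textbf{Hair cells must respond to weak signals in a short time and in the presence of noise. Simulations of the noisy Hopf oscillator have suggested that chaos serves this purpose better than criticality. Here we solve the underlying optimization problem in the weak-noise limit. We measure performance by the largest phase-locked response that a weak stimulus of any waveform can evoke within a time $T$. We derive a closed formula for this gain, with an explicit error bound that holds for every degree of nonisochronicity. The optimal detector exceeds every critical, quiescent, or isochronous one by a factor that diverges as the noise weakens. It is chaotic when $\mu T$ is below a threshold close to $0.74$, where $\mu$ is the control parameter, and non-chaotic above it. For sustained tones we prove, at every noise level, that nonisochronicity strictly lowers the peak linear sensitivity. Chaos is therefore needed for the optimal detection of brief signals, and only of brief signals.}
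\end{abstract}

\maketitle

\section{Introduction and Overview}

The inner ear registers vibrations comparable in size to its own thermal motion, and it does so quickly enough to locate a source of sound \cite{Hudspeth}. An oscillator poised at a Hopf bifurcation accounts for much of this sensitivity \cite{Camalet,Eguiluz}. It obtains its gain by integrating the stimulus, however, so a large response takes a long time to develop.

Faber and Bozovic \cite{FB} proposed that chaos resolves this conflict. They simulated the noisy Hopf oscillator over a range of the control parameter $\mu$ and the nonisochronicity $\beta$, and combined several measures of performance into a weighted index. They concluded that the best detector oscillates spontaneously and is chaotic, and that chaos improves both sensitivity and speed. Their maps leave open how the optimum depends on the noise and the signal, and whether a positive Lyapunov exponent is really required.

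Analytic results cover parts of this problem. The steady response to a resonant tone is known exactly for $\beta=0$ \cite{Risken,OH}. The linear response has been approximated near resonance using renormalized parameters \cite{Julicher}, and the spontaneous line shape at large $\beta$ by linearizing the amplitude fluctuations \cite{TSK}. In the noiseless oscillator, the best $\beta$ for detecting a pulse was seen to depend on its duration \cite{FB19}. Likewise, a finite integration time can move the optimum of a neural network away from criticality \cite{Azizpour}. Separately, the sign of the Lyapunov exponent has been established in several limits \cite{ELR,CE,Bax}. We know of no result that locates the optimum of the noisy nonisochronous detector or relates it to the onset of chaos.

In the present work we do both. We first complete the weak-noise criterion for chaos. We then treat sustained tones, and next stimuli of limited duration. Finally, we combine the results to obtain the optimal detector (Theorem~\ref{th:opt}). No simulations are used, and all proofs are given in the Appendix.

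\section{Hopf Oscillator}

We use the model of Ref.~\cite{FB},
\begin{equation}
\frac{dz}{dt}=(\mu+i\omega_0)z-(1+i\beta)|z|^2z+F(t)+\eta(t).
\end{equation}
Here $F$ is the stimulus and $\eta$ is isotropic complex Gaussian white noise, with $\E[\eta(t)\bar\eta(t')]=4D\delta(t-t')$ and $D>0$. Let $I=|z|^2$ and $W=I-\mu$. We work throughout in the frame rotating at $\Omega_0=\omega_0-\beta\mu$, which is the limit-cycle frequency when $\mu>0$. In this frame,
\begin{equation}
\frac{dz}{dt}=-(1+i\beta)Wz+F(t)+\eta(t),
\label{eq:model}
\end{equation}
and a resonant tone is a constant $F$. Without stimulus, the stationary density is $\rho\propto e^{-W^2/4D}$ for every $\beta$. We write $\av{\cdot}$ for averages over $\rho$ and set $n=\av{I}$.

Let a weak stimulus begin at $t=0$, with the oscillator in its stationary state. To first order in $F$, the phase-locked response is
\begin{equation}
\E z(t)=\int_0^t R(t-t')F(t')\,dt',
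\label{eq:lin}
\end{equation}
which defines the impulse response $R$. The largest response attainable within a time $T$, per unit peak force and over all waveforms, is the \textit{gain}
\begin{equation}
G_T=\int_0^T|R(t)|\,dt .
\end{equation}
This quantity combines sensitivity and speed without adjustable weights. The noiseless critical oscillator is a perfect integrator, with $R=1$ and $G_T=T$.

\section{Nonisochronicity and the Onset of Chaos}

For $\mu>0$, define the dimensionless numbers
\begin{equation}
\delta=\frac{D}{\mu^2},\qquad \nu=(1+\beta^2)\,\delta .
\end{equation}
Weak noise means $\delta\to0$. Let $\lambda$ be the top Lyapunov exponent of the unstimulated oscillator under common noise. We call the detector chaotic if $\lambda>0$.

We use two published facts about the limit $\delta\to0$.

(i) If $\nu\to\zeta\in(0,\infty)$, then $\lambda/\mu\to2\Psi(\zeta)$ for an explicit continuous function $\Psi$. This is due to Chemnitz and Engel \cite{CE}, and in locally uniform form to Baxendale \cite{Bax}. The function $\Psi$ is negative below its only zero, $\nu_c\approx3.54$, and positive above it \cite{ELR,Bax}.

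(ii) If $\nu\to\infty$, then eventually $\lambda>0$ \cite{Bax}.

Baxendale also showed that $\lambda\sim-\mu\nu$ when $\beta$ stays bounded. The estimate $\lambda\approx|\beta|D/\mu$ used in Ref.~\cite{FB} therefore has the wrong sign in that limit. These results do not cover the range $1\ll|\beta|\ll\delta^{-1/2}$, where many of the optimal detectors turn out to lie. We close this gap.

\begin{theorem}\label{th:lyap}
There is an absolute constant $\nu_0>0$ such that $\lambda\le-\mu\nu/8$ whenever $\mu>0$ and $\nu\le\nu_0$. Consequently, as $\delta\to0$, eventually $\lambda<0$ if $\limsup\nu<\nu_c$, and $\lambda>0$ if $\liminf\nu>\nu_c$.
\end{theorem}

For orientation, the values $\mu=1$, $\beta=5$, $D=10^{-3}$, described as chaotic in Ref.~\cite{FB}, give $\nu=0.026$. This is more than a hundred times smaller than $\nu_c$.

\section{Mechanical Sensitivity}

We first allow the detector unlimited time. Let $\chi(\Delta)=\int_0^\infty R(t)e^{-i\Delta t}dt$ be the linear response to a tone of frequency $\Omega_0+\Delta$.

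\begin{theorem}\label{th:steady}
Let $\mu$ and $\beta$ be real and $D>0$.

(a) A resonant tone of any amplitude $F>0$ produces the steady phase-locked amplitude $m\big(F/\sqrt{1+\beta^2}\big)$, where
\begin{equation}
m(h)=\frac{\av{\re z\;e^{h\re z/D}}}{\av{e^{h\re z/D}}}
\end{equation}
is strictly increasing and independent of $\beta$.

(b) At every frequency,
\begin{equation}
|\chi(\Delta)|\le\frac{n}{2D},
\end{equation}
with equality if and only if $\beta=\Delta=0$.
\end{theorem}

Part (a) extends the isochronous solution \cite{Risken,OH}. It rests on the equilibrium structure of the normal form in a rotating frame, an idea used for coupled oscillators in Ref.~\cite{RPJ}. On resonance, the entire compression curve is that of the isochronous detector behind an attenuator. Part (b) shows that the loss of linear sensitivity cannot be recovered at another frequency.

The increase of resonant sensitivity with $\beta$ reported in Ref.~\cite{FB} thus cannot be a property of the steady state. As we show next, such an increase does occur when the stimulus has a finite duration.

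\section{Temporal Acuity}

We begin with the detectors that cannot outperform an integrator.

\begin{theorem}\label{th:nogo}
If $\mu\le0$ or $\beta=0$, then $|R(t)|\le1$, and hence $G_T\le T$, at every noise level. For all parameters,
\begin{equation}
G_T^2\le\frac{nT}{4D}.
\label{eq:fri}
\end{equation}
\end{theorem}

A faster response therefore needs both spontaneous oscillation and nonisochronicity. Equation~(\ref{eq:fri}) is a fluctuation--response inequality of a familiar type \cite{DS}.

To describe the oscillatory regime, define
\begin{equation}
\ell(s)=s-\frac{1-e^{-2s}}{2},\qquad f(x)=\frac{1-e^{-x}}{\sqrt x}.
\end{equation}

\begin{theorem}\label{th:formula}
Let $\mu>0$ and $\delta\le1/10$, and put
\begin{equation}
\tilde R(t)=\frac{1-i\beta}{2}\,\big(1-e^{-2\mu t}\big)\,e^{-\nu\ell(\mu t)} .
\end{equation}
For every real $\beta$,
\begin{equation}
\int_0^\infty|R-\tilde R|^2dt\le\frac9\mu .
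\label{eq:L2}
\end{equation}
Hence, for every $T>0$ and with $\ell=\ell(\mu T)$,
\begin{equation}
\left|G_T-\frac12\sqrt{\frac{\ell}{D}}\;f(\nu\ell)\right|\le3\sqrt{\frac T\mu}.
\label{eq:gain}
\end{equation}
The same bound holds for the gain $\big|\int_0^TR\,dt\big|$ of a resonant tone burst.
\end{theorem}

The formula has a simple reading. The stimulus changes the amplitude, and nonisochronicity converts this change into a phase shift that grows with $\beta$. It converts amplitude noise in the same way, which erases the response through the factor $e^{-\nu\ell}$. Dephasing factors of this form are familiar from Gaussian theories of line shapes \cite{Kubo,TSK}. What is new is an error bound independent of $\beta$, valid on both sides of the onset of chaos. This uniformity is what permits optimization over $\beta$.

\section{Optimal Signal Detector}

The function $f$ has a single maximum, at the positive root $x_*\approx1.256$ of $e^x=1+2x$, where $f(x_*)\approx0.638$. Define $s_c$ by
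\begin{equation}
\ell(s_c)=x_*/\nu_c,\qquad s_c\approx0.74 .
\end{equation}
We call a family of detectors \textit{optimal} if the ratio of its gain to the largest available gain tends to one.

\begin{theorem}\label{th:opt}
Let $\mu>0$, $D$, and $T$ vary so that $\delta\to0$, while $s=\mu T$ satisfies $s/\delta\to\infty$ and $s\delta^2\to0$. Put $\ell=\ell(s)$ and $\hat\nu=\max\{\delta,x_*/\ell\}$.

(a) $\sup_\beta G_T\sim\frac12\sqrt{\ell/D}\,f(\hat\nu\ell)$.

(b) A choice of $\beta$ is optimal if and only if
\begin{equation}
1+\beta^2\sim\max\left\{1,\ \frac{x_*\,\mu^2}{D\,\ell(\mu T)}\right\}.
\label{eq:beta}
\end{equation}

(c) Every optimal family is eventually chaotic if $\limsup s<s_c$, and eventually has $\lambda<0$ if $\liminf s>s_c$.

(d) For fixed $s<s_c$, the fraction of the optimal gain available to non-chaotic detectors tends to $f(\nu_c\ell)/f(x_*)<1$.

(e) Fix $T>0$ and $M>0$, and let $D\to0$. Then
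\begin{equation}
\sup_{\mu\le M,\ \beta}G_T\sim\frac{f(x_*)}2\sqrt{\frac{\ell(MT)}{D}},
\label{eq:global}
\end{equation}
and approaching this value requires $\mu\to M$.
\end{theorem}

\begin{table}[t]
\caption{The optimal detector at weak noise. Here $\ell=\ell(\mu T)$ and $\delta=D/\mu^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\mu T$ & $1+\beta^2$ & $\lambda$ & $G_T$\\
\hline
below $0.74$ & $1.26/(\delta\ell)$ & $>0$ & $0.319\sqrt{\ell/D}$\\
$0.74$ to $1.26/\delta$ & $1.26/(\delta\ell)$ & $<0$ & $0.319\sqrt{\ell/D}$\\
above $1.26/\delta$ & $1$ & $<0$ & $\mu(1-e^{-\delta\ell})/2D$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists the three regimes. By Theorem~\ref{th:nogo} and Eq.~(\ref{eq:global}), the optimum exceeds every critical, quiescent, or isochronous detector by a factor of at least order $D^{-1/2}$. The fraction in part (d) is approximately $2.95\,\mu T$ for small $\mu T$. For very brief signals, forbidding chaos therefore costs an arbitrarily large factor.

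The bounds are informative at the noise level used in Ref.~\cite{FB}. Take $\mu=1$, $D=10^{-3}$, and $T=2\pi$, which is one cycle at $\Omega_0=1$. Equation~(\ref{eq:beta}) gives $\beta\approx14.7$, and Eq.~(\ref{eq:gain}) then guarantees $G_T>16$. No critical or isochronous detector exceeds $6.3$.

The optimal detector also resets quickly. For fixed $k\ge1$, the response remaining a time $kT$ after the stimulus ends is at most a fraction
\begin{equation}
\frac{e^{-kx_*}}{1-e^{-x_*}}+o(1)\approx1.4\times0.285^{\,k}
\label{eq:reset}
\end{equation}
of the maximal response. At $\mu=\beta=0$, by contrast, scaling shows that $R$ depends only on $t\sqrt D$, so the return time diverges as the noise weakens.

\section{Discussion}

We have found the Hopf detector with the largest response to weak signals in a given time, together with its gain and the sign of its Lyapunov exponent. The result supports a central proposal of Faber and Bozovic \cite{FB}: an oscillating, nonisochronous detector can be much more sensitive than a critical one at equal speed. It also limits the role of chaos. The optimum is chaotic only for signals shorter than about $1.5$ times the amplitude relaxation time $1/(2\mu)$. For longer signals of any fixed duration, the diverging advantage over criticality is reached with $\lambda<0$.

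The optimum can be tested without fitting $\mu$, $\beta$, or $D$. Let $C(t)=\E[\bar z(0)z(t)]$ be the spontaneous autocorrelation. In the first two regimes of Table~\ref{tab}, an optimal detector obeys
\begin{equation}
C(T)/C(0)\to e^{-x_*}\approx0.285 .
\label{eq:test}
\end{equation}
A hair bundle tuned in this way should lose about $70\%$ of its coherence over the duration of the signals it detects.

Our results have limits. Apart from Theorem~\ref{th:steady}(a), the response is linear, with the weak-signal limit taken first. The gain refers to the ensemble-averaged motion. It is not a signal-to-noise ratio, and by Eq.~(\ref{eq:fri}) the ratio $G_T^2/n$ stays below $T/4D$ for every detector. We have not treated the transfer entropy or the spectral measures that also enter the index of Ref.~\cite{FB}. Detuned tones of finite amplitude and coupled hair bundles remain open.

\section*{Analytical Methods}

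Let $(u,v)=\av{\bar uv}$, with norm $\|\cdot\|$, and write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Integration by parts gives the adjoints
\begin{equation}
\partial^*=-\bar\partial+\frac{Wz}{2D},\qquad
\bar\partial^*=-\partial+\frac{W\bar z}{2D}.
\end{equation}
The generator of Eq.~(\ref{eq:model}) at $F=0$ therefore factors:
\begin{align}
L&=4D\partial\bar\partial-(1+i\beta)Wz\,\partial-(1-i\beta)W\bar z\,\bar\partial\nonumber\\
&=-2D\big[(1+i\beta)\,\partial^*\partial+(1-i\beta)\,\bar\partial^*\bar\partial\big].
\label{eq:L}
\end{align}
In particular,
\begin{equation}
(w,-Lw)=S+i\beta P,\qquad |P|\le S,
\label{eq:form}
\end{equation}
where $S=2D(\|\partial w\|^2+\|\bar\partial w\|^2)$ and $P=2D(\|\partial w\|^2-\|\bar\partial w\|^2)$.

This form is closed and sectorial on the Sobolev space $H^1(\rho)$. Thus $e^{tL}$ is an analytic contraction semigroup, for which the energy identities below hold. Every explicit function we use is smooth and grows, with its derivatives, no faster than $e^{KI}$ for some $K$, so it lies in the domain of $L$. Since $W^2$ is uniformly convex outside a disk, $\rho$ satisfies a Poincar\'e inequality. Hence $w_t=e^{tL}z$, which has mean zero, decays exponentially in norm.

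A stimulus adds $F\partial+\bar F\bar\partial$ to $L$. By rotational symmetry, $w_t$ is $z$ times a function of $I$, so $\av{\bar\partial w_t}=0$. The standard linear-response formula \cite{Risken} then gives Eq.~(\ref{eq:lin}) with
\begin{equation}
R(t)=\av{\partial w_t}=\frac{(Wz,w_t)}{2D}.
\label{eq:R}
\end{equation}
At $t=0$ this reads $\av{IW}=2D$. Therefore $n^2-\mu n\le2D$, and
\begin{equation}
n\le\max\{\mu,0\}+\sqrt{2D}.
\label{eq:n}
\end{equation}
Also $C(t)=(z,w_t)$ and $L^*z=-(1-i\beta)Wz$, so
\begin{equation}
C'(t)=-2D(1+i\beta)R(t).
\label{eq:fdr}
\end{equation}

For $\mu>0$, measuring $t$ in units of $1/\mu$ and $z$ in units of $\sqrt\mu$ maps $(\mu,\beta,D)$ to $(1,\beta,\delta)$. This leaves the values of $R$ unchanged and divides $\lambda$ by $\mu$.

\section*{Appendix}

\subsection{Lyapunov Exponent (Theorem~\ref{th:lyap})}

We bound the growth of an adapted norm, in the spirit of the adjoint method used in Ref.~\cite{Bax}. Set $\mu=1$ and assume $\nu\le1$, so that $D\le\nu$ and $1+\beta^2\le1/D$. Here $K$ denotes absolute constants.

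A tangent vector $y\ne0$ obeys $\dot y=-(1+i\beta)(Wy+2z\re u)$, where $u=\bar zy$. Since $y$ has finite variation,
\begin{equation}
\dot u=-2Wu-2(1+i\beta)I\re u+y\bar\eta .
\end{equation}
Put $A=\sqrt{1+\beta^2}\,\re u$, $B=\im u-\beta\re u$, and $\kappa=\beta/\sqrt{1+\beta^2}$. The drifts of $A$ and $B$ are $-2(W+I)A$ and $-2WB$. Each has noise of variance $2\nu|y|^2$ per unit time, and the two noises have correlation $-\kappa$. Moreover,
\begin{equation}
I|y|^2=A^2+B^2+2\kappa AB\le4\big(B^2+\tfrac12A^2\big).
\label{eq:y}
\end{equation}
Fix a smooth function $\varphi$ with values in $[0,1]$, equal to $1$ for $I\le1/4$ and to $0$ for $I\ge1/2$. Let
\begin{equation}
V=B^2+\tfrac12A^2+\varphi(I)|y|^2 .
\end{equation}
By Eq.~(\ref{eq:y}), $V\ge|y|^2/16$. Let $\Lambda$ be the It\^o drift of $\frac12\log V$.

For $I\ge1/2$, It\^o's formula gives
\begin{gather}
\Lambda=-2W-\frac{IA^2}{V}+\frac{\nu}{I}\,g,\\
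g=\frac{(A^2+B^2+2\kappa AB)(\frac14A^2-\frac12B^2+2\kappa AB)}{V^2}.\nonumber
\end{gather}
The function $g$ is homogeneous of degree zero in $(A,B)$. It is smooth on the compact set $V=1$, $|\kappa|\le1$, and equals $-1/2$ at $A=0$. Hence
\begin{equation}
g\le-\frac12+\frac{K|A|}{\sqrt V}\le-\frac14+\frac{K^2A^2}{V}.
\end{equation}
If $4K^2\nu\le1$, it follows that $\Lambda\le-2W-\nu/(4I)$.

For $I<1/2$, $V$ is a quadratic form in $y$. Its coefficients and their first two derivatives in $z$ are bounded by $K(1+\beta^2)$. The drift of $z$ and its Jacobian are bounded by $K\sqrt{1+\beta^2}$. Since $V\ge|y|^2/16$, we obtain $\Lambda\le K(1+\beta^2)^2\le KD^{-2}$. This region has stationary probability at most $e^{-1/(16D)}$.

In both regions, the martingale part of $\log V$ has bounded variance per unit time, so it is $o(t)$ almost surely. The ergodic theorem for $z$ now gives
\begin{equation}
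\lambda\le-2\av{W\mathbf 1_{I\ge1/2}}-\frac\nu4\av{I^{-1}\mathbf 1_{I\ge1/2}}+\frac{K}{D^2}e^{-1/(16D)}.
\end{equation}
The first average is positive, since it integrates $W$ against a centered Gaussian over $W\ge-1/2$. The second tends to $1$ as $D\to0$. The last term is $o(D)$, and $D\le\nu$. Thus $\lambda\le-\nu/8$ for all sufficiently small $\nu$.

For the second statement, pass to subsequences on which $\nu$ converges in $[0,\infty]$. The limit $0$ is covered by the bound just proved, and all other limits by facts (i) and (ii).

\subsection{Sustained Tones (Theorem~\ref{th:steady})}

(a) Identify vectors in the plane with complex numbers. Put $h=F/(1+i\beta)$ and $U=W^2/4-\re(\bar hz)$. The drift in Eq.~(\ref{eq:model}) is $-\nabla U-i\beta\nabla U$. The second term is divergence free and tangent to the level sets of $U$. The stationary density, which is unique because the noise is nondegenerate, is therefore proportional to $e^{-U/D}$. Rotating $h$ onto the positive axis gives $|\E z|=m(|h|)$. Finally, $Dm'$ is the variance of $\re z$ in the tilted density, which is positive.

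(b) Let $w=\int_0^\infty e^{-i\Delta t}w_t\,dt$, so that $(i\Delta-L)w=z$ and $\chi=(Wz,w)/2D$. Put $N=\|w\|^2>0$ and $\Gamma=(z,w)$. Taking inner products of this equation with $z$ and with $w$ gives
\begin{align}
2D(1+i\beta)\chi&=n-i\Delta\Gamma,\\
\bar\Gamma&=S+i(\beta P+\Delta N).
\end{align}
Equation~(\ref{eq:form}) and the Cauchy--Schwarz inequality give $P^2\le S^2\le|\Gamma|^2\le nN$. Therefore
\begin{align}
|n-i\Delta\Gamma|^2&=n^2-2n\Delta(\beta P+\Delta N)+\Delta^2|\Gamma|^2\nonumber\\
&\le n^2-2n\Delta\beta P-n\Delta^2N\nonumber\\
&\le n^2+n\beta^2P^2/N\le n^2(1+\beta^2),
\end{align}
which is the stated bound.

If $\beta=0$, the second line shows that equality requires $\Delta=0$, and equality does hold there. If $\beta\ne0$, equality requires $|\Gamma|^2=nN$, so that $w$ is a multiple of $z$. This is impossible, because $(i\Delta-L)z=[i\Delta+(1+i\beta)W]z$ is not a multiple of $z$.

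\subsection{Critical and Isochronous Detectors (Theorem~\ref{th:nogo})}

For $\beta=0$, the operator $H=-L$ is self-adjoint and nonnegative, and $Hz=Wz$. Then $R(t)=(z,He^{-tH}z)/2D$ is nonnegative and decreases from $R(0)=1$.

For general $\beta$, the law of the radial motion does not depend on $\beta$. Given the radial path, the phase increment is Gaussian, with mean $-\beta\int_0^tW\,dt'$ and variance $2D\int_0^tI^{-1}dt'$. By Eq.~(\ref{eq:R}),
\begin{equation}
2DR(t)=\E\Big[W(0)\sqrt{I(0)I(t)}\;e^{-\int_0^t(D/I+i\beta W)dt'}\Big].
\end{equation}
If $\mu\le0$, then $W(0)\ge0$. Hence $|R(t)|$ is at most its value at $\beta=0$, which is at most $1$.

Finally, Eqs.~(\ref{eq:form}) and (\ref{eq:R}) give $\frac{d}{dt}\|w_t\|^2\le-4D\|\partial w_t\|^2\le-4D|R|^2$. Thus $\int_0^\infty|R|^2dt\le n/4D$, and Eq.~(\ref{eq:fri}) follows by Cauchy--Schwarz.

\subsection{Impulse Response (Theorem~\ref{th:formula})}

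Set $\mu=1$, so that $D\le1/10$. We construct an approximation to $w_t$ whose residual is an exact divergence. The dissipation in Eq.~(\ref{eq:form}) then absorbs the residual for every $\beta$.

\textit{Trial solution.} Let $q=(1-e^{-2t})/2$ and $\ell=\ell(t)=t-q$. Then $\dot q=1-2q$ and $\dot\ell=2q\ge2q\dot q$, so $\ell\ge q^2$. Define
\begin{equation}
a=(1+i\beta)q,\quad b=Da^2+\nu\ell,\quad v=e^{-aW-b}.
\end{equation}
Differentiation gives $\dot a=1+i\beta-2a$ and $\dot b=4Da(1-a)$. Since $q\le1/2$,
\begin{equation}
\re\dot b=4D\big[q(1-q)+\beta^2q^2\big]\ge4D|a|^2 .
\end{equation}
Also $\re\dot b\ge4Dq(1-q)=D(1-e^{-4t})$, so $\re b\ge D(t-\frac14)$. Consequently
\begin{equation}
\int_0^\infty\!|a|^2e^{-2\re b}dt\le\frac1{8D},\quad
\int_0^\infty\! e^{-2\re b}dt\le\frac{e^{D/2}}{2D}.
\label{eq:ints}
\end{equation}

With primes denoting derivatives in $I$, Eq.~(\ref{eq:L}) gives
\begin{equation}
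L(zv)=z\big[4DIv''+(8D-2IW)v'-(1+i\beta)Wv\big].
\end{equation}
Substituting $v'=-av$ and $I=1+W$, we find
\begin{align}
(L-\partial_t)(zv)&=zv\,\big[4Da^2W+2aW^2-4Da\big]\nonumber\\
&=4Da\,\partial^*(Wv).
\end{align}

\textit{Energy estimate.} The error $\varepsilon=w_t-zv$ vanishes at $t=0$ and obeys $\dot\varepsilon=L\varepsilon+4Da\,\partial^*(Wv)$. By Eq.~(\ref{eq:form}),
\begin{align}
\frac12\frac{d}{dt}\|\varepsilon\|^2&\le-2D\|\partial\varepsilon\|^2+4D|a|\,\|\partial\varepsilon\|\,\|Wv\|\nonumber\\
&\le-D\|\partial\varepsilon\|^2+4D|a|^2\|Wv\|^2 .
\label{eq:energy}
\end{align}

Let $\E_\gamma$ denote the average over a centered Gaussian $W$ of variance $2D$. Under $\rho$, $W$ has this law conditioned on the event $W>-1$, whose probability we call $Z$. For $D\le1/10$, the Gaussian tail bound gives
\begin{equation}
1-Z\le\sqrt{D/\pi}\;e^{-1/(4D)}\le0.15\,D,
\end{equation}
so $Z\ge0.985$. Next,
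\begin{equation}
\E_\gamma\big[W^2e^{-2qW}\big]=(2D+16D^2q^2)\,e^{4Dq^2},
\end{equation}
which implies $\|Wv\|^2\le2D(1+2D)e^{D}e^{-2\re b}/Z$.

Put $J=\partial(zv)=(1-aI)v$, so that $R-\av J=\av{\partial\varepsilon}$. Integrating Eq.~(\ref{eq:energy}) and using Eq.~(\ref{eq:ints}),
\begin{equation}
\int_0^\infty|R-\av J|^2dt\le\frac{(1+2D)e^D}{Z}<1.2^2 .
\label{eq:e1}
\end{equation}

\textit{Removing the conditioning.} We have $\av J-\E_\gamma J=\E_\gamma[J(\mathbf 1_{W>-1}-Z)]/Z$, and so
\begin{equation}
|\av J-\E_\gamma J|^2\le\frac{1-Z}{Z}\,\E_\gamma|J|^2 .
\end{equation}
Gaussian integration gives $\E_\gamma e^{-2qW}\le e^D$ and $\E_\gamma[(1+W)^2e^{-2qW}]\le(1+2D)e^D$. Therefore
\begin{equation}
\big(\E_\gamma|J|^2\big)^{1/2}\le e^{D/2-\re b}\big(1+|a|\sqrt{1+2D}\big).
\end{equation}
By Eq.~(\ref{eq:ints}), the right side has norm at most $1.2/\sqrt D$ in $L^2(0,\infty)$. Hence
\begin{equation}
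\int_0^\infty|\av J-\E_\gamma J|^2dt\le\frac{0.15\times1.2^2}{0.985}<0.5^2 .
\label{eq:e2}
\end{equation}

\textit{Gaussian average.} Since $\E_\gamma e^{-aW}=e^{Da^2}$ and $\E_\gamma[We^{-aW}]=-2Da\,e^{Da^2}$,
\begin{align}
\E_\gamma J&=(1-a+2Da^2)\,e^{-\nu\ell}\nonumber\\
&=\tilde R+e^{-2t-\nu\ell}+2Da^2e^{-\nu\ell}.
\end{align}
The second term has norm at most $1/2$ in $L^2(0,\infty)$. So does the third. Indeed, its modulus is $2\nu q^2e^{-\nu\ell}$, and the substitution $x=\nu\ell\ge\nu q^2$ gives
\begin{align}
\int_0^\infty4\nu^2q^4e^{-2\nu\ell}dt&=\int_0^\infty2\nu q^3e^{-2x}dx\nonumber\\
&\le\int_0^\infty xe^{-2x}dx=\frac14 .
\end{align}

Together with Eqs.~(\ref{eq:e1}) and (\ref{eq:e2}), this bounds the norm of $R-\tilde R$ by $1.2+0.5+0.5+0.5<3$. Restoring $\mu$ gives Eq.~(\ref{eq:L2}). The function $\tilde R$ has constant phase, and
\begin{equation}
\int_0^T|\tilde R|\,dt=\frac{1-e^{-\nu\ell(\mu T)}}{2\sqrt{D\nu}} .
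\label{eq:Gt}
\end{equation}
Both gain estimates now follow by Cauchy--Schwarz.

\subsection{Optimal Regime (Theorem~\ref{th:opt})}

(a) The derivative of $\log f$ with respect to $\log x$ is $x/(e^x-1)-\frac12$. It decreases strictly from $\frac12$ to $-\frac12$ and vanishes at $x_*$. As $\beta$ varies, $\nu$ ranges over $[\delta,\infty)$, so $f(\nu\ell)$ is largest at $\nu=\hat\nu$.

Up to absolute constants, $\ell$ is comparable to $\min\{s,s^2\}$, and $1/f(\hat\nu\ell)$ to $1+\sqrt{\delta\ell}$. The error in Eq.~(\ref{eq:gain}), divided by the maximum of the main term, is thus
\begin{equation}
\frac{6\sqrt{\delta s/\ell}}{f(\hat\nu\ell)}=O\big(\sqrt\delta+\sqrt{\delta/s}+\delta\sqrt s\big)\to0,
\label{eq:rel}
\end{equation}
uniformly in $\beta$.

(b) By Eq.~(\ref{eq:rel}), a family is optimal exactly when $f(\nu\ell)/f(\hat\nu\ell)\to1$. Put $p=\nu/\hat\nu$. If $p\to1$, this holds because the logarithmic derivative of $f$ is bounded. Conversely,
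\begin{equation}
\frac{f(\nu\ell)}{f(\hat\nu\ell)}\le\frac{f(px_*)}{f(x_*)} .
\end{equation}
For $p\ge1$ this follows from $\hat\nu\ell\ge x_*$ and the concavity of $\log f$ in $\log x$. The case $p<1$ occurs only when $\hat\nu\ell=x_*$, and then it is an equality. The right side tends to $1$ only if $p\to1$, which is Eq.~(\ref{eq:beta}).

(c) The function $\ell$ is continuous and strictly increasing. By (b), an optimal family has $\liminf\nu>\nu_c$ in the first case and $\limsup\nu<\nu_c$ in the second. Theorem~\ref{th:lyap} gives the sign of $\lambda$.

(d) By Theorem~\ref{th:lyap}, every non-chaotic family has $\limsup\nu\le\nu_c$, and every fixed $\nu<\nu_c$ is eventually non-chaotic. Since $\nu_c\ell<x_*$ and $f$ increases on $(0,x_*)$, the claim follows from Eqs.~(\ref{eq:gain}) and (\ref{eq:rel}).

(e) For $\mu\le D^{1/4}$, Eqs.~(\ref{eq:fri}) and (\ref{eq:n}) give $\sqrt D\,G_T\to0$ uniformly. For $D^{1/4}\le\mu\le M$ and small $D$, Theorem~\ref{th:formula} applies and gives
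\begin{equation}
\sqrt D\,G_T\le\tfrac12f(x_*)\sqrt{\ell(\mu T)}+3\sqrt T\,D^{3/8}.
\end{equation}
The first term is strictly increasing in $\mu$. By (a), it is attained asymptotically at $\mu=M$. This completes the proof of the theorem.

To obtain Eq.~(\ref{eq:reset}), note that the residual response per unit peak force is at most $\int_{kT}^{(k+1)T}|R|\,dt$. By Eqs.~(\ref{eq:L2}) and (\ref{eq:Gt}), this is at most $e^{-\nu\ell(ks)}/(2\sqrt{D\nu})+3\sqrt{T/\mu}$. Convexity gives $\ell(ks)\ge k\ell(s)$, and an optimal family has $\liminf\nu\ell(s)\ge x_*$. Dividing by $G_T$ and using Eq.~(\ref{eq:rel}) gives the claim.

To obtain Eq.~(\ref{eq:test}), integrate Eq.~(\ref{eq:fdr}) and apply Eq.~(\ref{eq:L2}):
\begin{equation}
\big|C(T)-n+\mu(1-e^{-\nu\ell})\big|\le6\mu\sqrt{\delta\nu s}.
\end{equation}
In the first two regimes, $\nu\ell\to x_*$ and $\delta\nu s\to0$, while $C(0)=n\sim\mu$.

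\end{document}
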